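\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\f}[1]{\mathcal{#1}}
\newcommand{\g}[1]{\mathbb{#1}}
\newcommand{\TAlgs}{\textnormal{T-Alg}_{s}}
\newcommand{\fTAlg}{\textnormal{T-}\mathbb{A}\textnormal{lg}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}

\title{Two dimensional monadicity via free objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N15, 18C15}

\begin{document}

\begin{abstract}
Bourke's monadicity theorem recognises the $\f F$-categories of algebras and lax, pseudo or colax morphisms for a 2-monad. We give a short direct proof. It rests on the observation that a 2-cell from a tight to a loose morphism out of a free object is freely determined by its restriction to the generators. Of the three conditions defining a doctrinal $\f F$-functor the proof needs only one.
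\end{abstract}

\leftmargini=2em
\maketitle

\section{Introduction}

A lax monoidal functor $f$ has comparison maps $fa_1\otimes\dots\otimes fa_n\to f(a_1\otimes\dots\otimes a_n)$. These are the components of a monoidal transformation, from a strict monoidal functor to a lax one, on a free monoidal category. It is the only such transformation that is the identity at the generators, and this uniqueness accounts for the coherence equations that the comparison maps satisfy. We show that the same reasoning applies in the abstract, and that it leads quickly to Bourke's two dimensional monadicity theorem \cite{Bourke}.

That theorem concerns a 2-category of structures with both strict and weak morphisms, that is, an $\f F$-category $\g A$ in the sense of Lack and Shulman \cite{LS}, together with a forgetful $H:\g A\to\f B$. Suppose that the strict part of $H$ is monadic, inducing a 2-monad $T$. The theorem says that the weak morphisms of $\g A$ are exactly the lax morphisms of $T$-algebras, provided that $\g A$ and $\f B$ have colax limits of arrows and that $H$ lifts certain adjunctions, in the manner of Kelly's doctrinal adjunction \cite{KellyDoct}. There are pseudo and colax versions too. Applications of this theory can be found in \cite{GJO} and \cite{Ko}.

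The proof in \cite{Bourke}, which is the only one we know of, goes through an orthogonality theorem. Weak morphisms are represented by spans, the spans are composed by pullback, and 2-cells are represented by two kinds of transformation of spans. Both $\g A$ and the $\f F$-category of algebras are then shown to arise from orthogonal factorisations, and a further factorisation deals with monadicity that is not strict. Bourke and Garner \cite{BG} later placed such spans in the theory of algebraic weak factorisation systems, and so characterised the weak morphisms for an accessible 2-monad on a complete and cocomplete base.

Our proof uses no orthogonality, no composition of spans and no doctrinal adjunction for algebras. We write down the comparison $\g A\to\fTAlg_w$ and check that it is bijective on 1-cells and 2-cells. Each coherence equation for the comparison is verified by restricting to generators, where it becomes trivial. The argument also shows that two of Bourke's hypotheses on $H$, local faithfulness and the lifting of morphisms of reflections, can be omitted.

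Several ingredients are borrowed. The reflection attached to the limit of an arrow (Lemma~\ref{lem:refl}) goes back to \cite{BKP}, and the idea of recovering a weak morphism by lifting this reflection is Bourke's. Lemma~\ref{lem:alg} is an elementary case of the limit lifting theorems of \cite{BKP,Lack}. We treat lax and pseudo morphisms together by fixing a class of 2-cells, as in \cite{Szyld}. When $\g A$ is already known to consist of algebras, Lemma~\ref{lem:free} is closely related to the free--forgetful biadjunction of \cite[Section 5]{BKP} and the colax adjunction of \cite[Corollary 5.9]{Stepan}. Our point is that it follows from the existence of limits of arrows alone, so that it can be used to \emph{prove} monadicity. All the lemmas we need are proved below.

Section 2 fixes terminology. Section 3 contains the lemma on free objects and the construction of the comparison, and Section 4 the monadicity theorem, Theorem~\ref{thm:main}. The orthogonality theorem is of interest in its own right, and in Section 5 we give it a short proof as well. Nothing else depends on that section.

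\section{$\f F$-categories, limits and reflections}

We write horizontal composition and whiskering by juxtaposition or a dot, and vertical composition, which binds less tightly, by $\circ$.

\subsection{$\f F$-categories}
An \emph{$\f F$-category} $\g A$ is a 2-category $\f A_\lambda$, whose morphisms $A\lto B$ are called \emph{loose}, with a class of \emph{tight} morphisms $A\to B$ that contains the identities and is closed under composition. The tight morphisms and all 2-cells between them form a 2-category $\f A_\tau$. An \emph{$\f F$-functor} $H$ is a 2-functor $H_\lambda$ on loose parts that restricts to a 2-functor $H_\tau$ on tight parts. A 2-category is regarded as an $\f F$-category with every morphism tight.

An $\f F$-functor $H$ is an equivalence just when $H_\tau$ is a 2-equivalence and $H_\lambda$ is an isomorphism on each hom-category; this is the usual criterion for enriched categories \cite[Section 1.11]{Kelly}. It is an isomorphism if it is moreover bijective on objects.

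Our results come in lax, pseudo and colax versions, indexed by $w\in\{l,p,c\}$. Every notion for $w=c$ is obtained from that for $w=l$ by reversing all 2-cells. So \emph{in definitions and proofs we take $w\in\{l,p\}$}. A \emph{$w$-cell} means an arbitrary 2-cell if $w=l$, and an invertible 2-cell if $w=p$.

\subsection{Algebras}
Let $(T,\mu,\eta)$ be a 2-monad on $\f B$. A \emph{$w$-morphism} $(A,a)\lto(B,b)$ of strict algebras is an arrow $f:A\to B$ with a $w$-cell $\bar f:b.Tf\To f.a$ such that
\begin{equation}\label{eq:mor}
\bar f.\eta_A=1,\qquad \bar f.\mu_A=\bar f.Ta\circ b.T\bar f .
\end{equation}
It is \emph{strict} if $\bar f$ is an identity. The composite of $(f,\bar f)$ and $(g,\bar g)$ is $(gf,\ g.\bar f\circ\bar g.Tf)$. An \emph{algebra 2-cell} $(f,\bar f)\To(g,\bar g)$ is a 2-cell $\alpha:f\To g$ with
\begin{equation}\label{eq:cell}
\alpha.a\circ\bar f=\bar g\circ b.T\alpha ;
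\end{equation}
it is invertible whenever the underlying 2-cell is. This defines an $\f F$-category $\fTAlg_w$ over $\f B$, whose tight part is the 2-category $\TAlgs$ of strict morphisms.

\subsection{Reflections}
A \emph{$w$-reflection} $(p\dashv r,\rho)$ consists of a tight $p$, a loose $r$ with $pr=1$, and a $w$-cell $\rho:1\To rp$ with $p\rho=1$ and $\rho r=1$. An $\f F$-functor $H$ is said to satisfy \emph{$w$-Refl} if, for each tight $p$, each $w$-reflection with left adjoint $Hp$ is the image of a unique $w$-reflection with left adjoint $p$.

In \cite{Bourke}, $H$ is called \emph{$w$-doctrinal} if it satisfies $w$-Refl, is locally faithful, and satisfies a further condition $w$-Morph, which we recall in Section 5. It satisfies \emph{$w$-doctrinal adjunction} if all adjunctions with left adjoint $Hp$ (all adjoint equivalences, if $w=p$) lift uniquely in the above sense. If such an $H$ reflects identity 2-cells then it satisfies $w$-Refl, since a lifting of an identity counit is then an identity.

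\subsection{Limits of loose morphisms}
A \emph{cone} $(x,\alpha,y)$ over $f:A\lto B$ with vertex $X$ consists of $x:X\lto A$, $y:X\lto B$ and a $w$-cell $\alpha:y\To fx$. It is \emph{tight} if $x$ and $y$ are. A \emph{$\bar w$-limit} of $f$ (a colax limit if $w=l$, a pseudolimit if $w=p$) is a tight cone
\[
\xymatrix@R=1.8pc{ & Z\ar[dl]_{p}\ar[dr]^{q}\ar@{}[d]|(.6){\Downarrow\lambda} & \\ A\ar@{~>}[rr]_{f} & & B}
\]
with the following properties.
\begin{itemize}
\item[(L1)] Each cone over $f$ equals $(pt,\lambda t,qt)$ for a unique $t$, and $t$ is tight if the cone is.
\item[(L2)] Given $t,t':X\lto Z$ and 2-cells $\theta:pt\To pt'$ and $\theta':qt\To qt'$ with $f\theta\circ\lambda t=\lambda t'\circ\theta'$, there is a unique $\phi:t\To t'$ with $p\phi=\theta$ and $q\phi=\theta'$.
\end{itemize}
We write $Z_f,p_f,\lambda_f,q_f$ when $f$ needs to be named. Call a tight cone \emph{universal} if every tight cone factors through it by a unique tight morphism. Limit cones are universal, and any two universal cones over $f$ differ by a tight isomorphism.

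\begin{Lemma}\label{lem:refl}
Given a $\bar w$-limit $(p,\lambda,q)$ of $f$, there are unique $r:A\lto Z$ and $\rho:1\To rp$ with
\begin{equation}\label{eq:refl}
pr=1,\quad \lambda r=1,\quad qr=f,\qquad p\rho=1,\quad q\rho=\lambda,
\end{equation}
and $(p\dashv r,\rho)$ is a $w$-reflection.
\end{Lemma}
\begin{proof}
Apply (L1) to the cone $(1,1,f)$ to get $r$, and (L2) to the pair $(1_p,\lambda)$ to get $\rho$. If $w=p$, the pair $(1_p,\lambda^{-1})$ gives an inverse of $\rho$. Finally $p\rho r=1$ and $q\rho r=\lambda r=1$, so $\rho r=1$ by (L2).
\end{proof}

We call this \emph{the reflection of the limit cone}, and write $r_f,\rho_f$ when necessary.

\section{Loose morphisms out of free objects}

Throughout this section $\g A$ has $\bar w$-limits of loose morphisms, and $H:\g A\to\f B$ is an $\f F$-functor to a 2-category such that $H_\tau$ has a left 2-adjoint $F$, with unit $\eta$ and counit $\epsilon$. Let $T=H_\tau F$ be the induced 2-monad, and $E:\f A_\tau\to\TAlgs$ the Eilenberg--Moore comparison, so that $EA=(HA,H\epsilon_A)$.

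\subsection{Restriction to generators}
Consider the functor
\[
(-)^\flat:\f A_\lambda(FX,B)\to\f B(X,HB),\qquad x^\flat=Hx.\eta_X .
\]
By adjointness it restricts to an isomorphism of categories on $\f A_\tau(FX,B)$. For 1-cells and 2-cells alike we have
\begin{equation}\label{eq:flat}
(hx)^\flat=Hh.x^\flat,\qquad (x.Fk)^\flat=x^\flat.k,\qquad \epsilon_A^\flat=1 .
\end{equation}

\begin{Lemma}\label{lem:free}
Let $t:FX\to B$ be tight and $g:FX\lto B$ loose. Then $(-)^\flat$ is a bijection from 2-cells $t\To g$ to 2-cells $t^\flat\To g^\flat$, under which $w$-cells correspond to $w$-cells.
\end{Lemma}
\begin{proof}
Let $(p,\lambda,q)$ be the limit of $g$, with reflection $(p\dashv r,\rho)$, and let $u:FX\to Z$ be the tight morphism with $u^\flat=r^\flat$. Then $(pu)^\flat=(pr)^\flat=1^\flat$, so $pu=1$. Thus $\lambda u$ is a $w$-cell $qu\To g$, and $(\lambda u)^\flat=(\lambda r)^\flat=1$. It follows that the composite
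\[
\{t\To qu\}\xrightarrow{\ \lambda u\,\circ\,-\ }\{t\To g\}\xrightarrow{\ (-)^\flat\ }\{t^\flat\To g^\flat\}
\]
is $(-)^\flat$ on 2-cells between tight morphisms, which is bijective and preserves and reflects invertibility. If $w=p$ then $\lambda u$ is invertible and we are done.

If $w=l$, it suffices to show that the first map is surjective. Given $\beta:t\To g$, the tight cone $(1,\beta,t)$ equals $(pv,\lambda v,qv)$ for a tight $v$. We have $\rho v:v\To r$ and $r^\flat=u^\flat$, so there is a 2-cell $\theta:v\To u$ with $\theta^\flat=(\rho v)^\flat$. Then $(p\theta)^\flat=(p\rho v)^\flat=1$, whence $p\theta=1$. By interchange,
\[
\beta=gp\theta\circ\lambda v=\lambda u\circ q\theta .\qedhere
\]
\end{proof}

\subsection{The comparison $\f F$-functor}

\begin{Theorem}\label{thm:comparison}
Under the assumptions of this section, $E$ has a unique extension to an $\f F$-functor $E_w:\g A\to\fTAlg_w$ over $\f B$. Moreover $H$ sends $\bar w$-limit cones to universal cones.
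\end{Theorem}
\begin{proof}
\begin{enumerate}
\item \emph{Existence.} For $f:A\lto B$, both $\epsilon_B.FHf$ and $f.\epsilon_A$ are sent to $Hf$ by $(-)^\flat$, and the former is tight. By Lemma~\ref{lem:free} there is a unique 2-cell
\[
\chi_f:\epsilon_B.FHf\To f.\epsilon_A\qquad\text{with}\qquad\chi_f^\flat=1 .
\]
It is a $w$-cell, and an identity if $f$ is tight. For $g:B\lto C$ and $\alpha:f\To f'$ we have
\begin{align*}
\chi_f.\epsilon_{FHA}&=\chi_f.FH\epsilon_A\circ\epsilon_B.FH\chi_f,\\
\chi_{gf}&=g.\chi_f\circ\chi_g.FHf,\\
\alpha.\epsilon_A\circ\chi_f&=\chi_{f'}\circ\epsilon_B.FH\alpha .
\end{align*}
Indeed, the two sides of each equation are parallel (in the first case by naturality of $\epsilon$ on tight morphisms), and their source is a tight morphism out of a free object. By \eqref{eq:flat}, $(-)^\flat$ sends both sides to $H\chi_f$, to $1$ and to $H\alpha$ respectively. So they agree by Lemma~\ref{lem:free}.

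Put $\bar f=H\chi_f$, $E_wf=(Hf,\bar f)$ and $E_w\alpha=H\alpha$. The unit axiom in \eqref{eq:mor} is $\chi_f^\flat=1$. The images under $H$ of the three equations are the other axiom in \eqref{eq:mor}, the preservation of composition, and \eqref{eq:cell}. So $E_w$ is an $\f F$-functor over $\f B$ extending $E$.

\item \emph{Uniqueness.} Let $E'$ be another extension over $\f B$, with $E'f=(Hf,\phi)$, and write $a=H\epsilon_A$ and $b=H\epsilon_B$. Condition \eqref{eq:cell} for the algebra 2-cell $E'\chi_f$ reads $\bar f.\mu_{HA}=\phi.Ta\circ b.T\bar f$. Precomposing with $T\eta_{HA}$ gives $\bar f=\phi$. On 2-cells $E'$ is determined by $H$.

\item \emph{Limits.} By adjointness and Lemma~\ref{lem:free}, $(x,\alpha,y)\mapsto(x^\flat,\alpha^\flat,y^\flat)$ is a bijection from tight cones over $f$ with vertex $FX$ to cones over $Hf$ with vertex $X$. The former are uniquely of the form $(p_ft,\lambda_ft,q_ft)$ with $t:FX\to Z_f$ tight. So the latter are uniquely of the form $(Hp_f.s,H\lambda_f.s,Hq_f.s)$ with $s=t^\flat:X\to HZ_f$.\qedhere
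\end{enumerate}
\end{proof}

\section{Monadicity}

\subsection{Cones of algebras}

\begin{Lemma}\label{lem:alg}
Let $T$ be a 2-monad on $\f B$, let $h=(f,\bar f):(A,a)\lto(B,b)$ be a $w$-morphism, and let $(p,\lambda,q)$ be a universal cone over $f$ in $\f B$, with vertex $Z$. There is a unique algebra structure $z:TZ\to Z$ making it a tight cone over $h$ in $\fTAlg_w$, and this tight cone is universal.
\end{Lemma}
\begin{proof}
By \eqref{eq:cell}, a cone $(x,\alpha,y)$ over $f$ whose vertex carries an algebra structure $m$ is a tight cone over $h$ just when
\begin{equation}\label{eq:cone}
xm=a.Tx,\qquad \alpha m=\bar f.Tx\circ b.T\alpha,\qquad ym=b.Ty .
\end{equation}
For $(p,\lambda,q)$ the right-hand sides form a cone over $f$ with vertex $TZ$, so \eqref{eq:cone} has a unique solution $m=z$.

It remains to show that $z.\eta_Z=1$, that $z.Tz=z.\mu_Z$, and that $z.Tt=tm$ whenever $t$ is induced by a cone satisfying \eqref{eq:cone}. These equations can be tested by composing with $p$, $q$ and $\lambda$. For $p$ and $q$ they follow at once from \eqref{eq:cone} and the algebra laws for $a$ and $b$. For $\lambda$, using \eqref{eq:mor},
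\begin{align*}
\lambda z.\eta_Z&=\bar f.\eta_A.p\circ b.\eta_B.\lambda=\lambda,\\
\lambda z.Tz&=(\bar f.Ta\circ b.T\bar f).T^2p\circ b.Tb.T^2\lambda
=\bar f.\mu_A.T^2p\circ b.\mu_B.T^2\lambda=\lambda z.\mu_Z,\\
\lambda z.Tt&=\bar f.Tx\circ b.T\alpha=\alpha m=\lambda tm .\qedhere
\end{align*}
\end{proof}

If the cone is a limit cone in $\f B$, with reflection $(p\dashv r,\rho)$, then $\bar f$ can be recovered from $z$: by \eqref{eq:cone} and \eqref{eq:refl},
\begin{equation}\label{eq:recover}
\lambda z.Tr=\bar f.T(pr)\circ b.T(\lambda r)=\bar f .
\end{equation}

\subsection{The monadicity theorem}
A 2-functor with a left 2-adjoint is \emph{monadic} if its comparison $E$ is a 2-equivalence, and \emph{strictly monadic} if $E$ is an isomorphism. The following is the theorem of \cite[Section 6.2]{Bourke}, with its fourth hypothesis weakened.

\begin{Theorem}\label{thm:main}
Let $w\in\{l,p,c\}$ and let $H:\g A\to\f B$ be an $\f F$-functor to a 2-category. Assume that
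\begin{enumerate}
\item[(i)] $H_\tau$ is monadic, with induced 2-monad $T$;
\item[(ii)] $\g A$ has $\bar w$-limits of loose morphisms;
\item[(iii)] $\f B$ has $\bar w$-limits of arrows;
\item[(iv)] $H$ satisfies $w$-Refl, as it does if it is $w$-doctrinal, or if it satisfies $w$-doctrinal adjunction and reflects identity 2-cells.
\end{enumerate}
Then $E:\f A_\tau\to\TAlgs$ has a unique extension to an $\f F$-functor $E_w:\g A\to\fTAlg_w$ over $\f B$, and $E_w$ is an equivalence of $\f F$-categories. If $H_\tau$ is strictly monadic then $E_w$ is an isomorphism.
\end{Theorem}
\begin{proof}
Theorem~\ref{thm:comparison} provides the unique extension $E_w$. By the last clause of that theorem and Lemma~\ref{lem:alg}, \emph{$E_w$ sends limit cones to universal cones}. Its tight part $E$ is a 2-equivalence, and is bijective on objects in the strictly monadic case. So all that remains is to show that $E_w$ is an isomorphism on loose hom-categories.
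\begin{enumerate}
\item \emph{$E_w$ is surjective on 1-cells.} Let $h:EA\lto EB$. By (iii) its underlying arrow has a limit in $\f B$, which by Lemma~\ref{lem:alg} underlies a universal cone over $h$. As $E$ is a 2-equivalence we may, after transport along an isomorphism, take this cone to be $(Ep,\lambda_0,Eq)$ for tight $p:Z\to A$ and $q:Z\to B$. Let $(Hp\dashv r_0,\rho_0)$ be the reflection of the underlying limit cone $(Hp,\lambda_0,Hq)$. By (iv) it has a unique lifting $(p\dashv r,\rho)$. Put $f=qr$.

Then $Hf=Hq.r_0$ is the underlying arrow of $h$. Also $(p,q\rho,q)$ is a tight cone over $f$ with $H(q\rho)=\lambda_0$, so $(Ep,\lambda_0,Eq)$ is a tight cone over $E_wf$ as well as over $h$. By \eqref{eq:recover} both of these $w$-morphisms have the structure cell $\lambda_0.H\epsilon_Z.Tr_0$. Hence $E_wf=h$.

\item \emph{$E_w$ is injective on 1-cells.} Keep this notation and suppose that $E_wg=h$. The limit cone of $g$ is sent to a universal cone over $h$, which therefore differs from $(Ep,\lambda_0,Eq)$ by a strict isomorphism. As $E$ is fully faithful, this comes from a tight isomorphism $Z\cong Z_g$, and transport along it gives a limit cone $(p,\lambda,q)$ of $g$ with $H\lambda=\lambda_0$. The image under $H$ of its reflection satisfies the equations \eqref{eq:refl} that characterise $(r_0,\rho_0)$. By uniqueness of liftings its reflection is $(p\dashv r,\rho)$, and so $g=qr=f$.

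\item \emph{$E_w$ is bijective on 2-cells $f\To g$.} Taking mates under $p_f\dashv r_f$ gives a bijection $\alpha\mapsto\alpha p_f\circ\lambda_f$ from 2-cells $f=q_fr_f\To g$ to 2-cells $q_f\To gp_f$, with inverse $\beta\mapsto\beta r_f$. The image of this adjunction under $E_w$ gives the corresponding bijection for algebras. So we may assume that $f:A\to B$ is tight.

If $w=l$, the 2-cells $f\To g$ are uniquely of the form $\lambda_gt$, for tight $t:A\to Z_g$ with $p_gt=1$ and $q_gt=f$. The image of the limit cone of $g$ is universal, so the algebra 2-cells $Ef\To E_wg$ are described in the same way by strict morphisms $EA\to EZ_g$. Now use that $E$ is fully faithful on 1-cells.

If $w=p$ then $p_g$ is an equivalence in $\f A_\lambda$, so $\beta\mapsto\lambda_g^{-1}\circ\beta p_g$ is a bijection from 2-cells $f\To g$ to 2-cells $fp_g\To q_g$. The same holds for the images under $E_w$. Since $fp_g$ and $q_g$ are tight, $E$ is bijective on 2-cells between them.\qedhere
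\end{enumerate}
\end{proof}

\begin{Remark}
The naturality of $E_w$ in $w$, as in \cite[Section 6.1]{Bourke}, is immediate from the construction. Let $\g A\subseteq\g A'$ be $\f F$-categories over $\f B$ with the same tight part, satisfying the assumptions of Section 3 for $p$ and for $w\in\{l,c\}$ respectively. For $f$ in $\g A$, the cell $\chi_f$ formed in $\g A$ (or its inverse, if $w=c$) has the property that characterises the one formed in $\g A'$. So $E_w$ restricts to $E_p$.
\end{Remark}

\section{Orthogonality}

We finish with the orthogonality theorem of \cite[Section 5]{Bourke}, which involves no adjoint to $H$. We construct the filler by Bourke's formula. The saving is in the verification, where the single equation \eqref{eq:span} replaces the calculus of spans and their transformations. Compare the description of weak maps as equivalence classes of spans in \cite{BG}.

A \emph{morphism of $w$-reflections} $(p\dashv r,\rho)\to(p'\dashv r',\rho')$ is a pair $(k,x)$ of tight morphisms with $p'k=xp$, $kr=r'x$ and $k\rho=\rho'k$. The condition \emph{$w$-Morph} on $H$ says that a tight pair $(k,x)$ with $p'k=xp$ is a morphism of $w$-reflections whenever its image under $H$ is one.

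\begin{Theorem}\label{thm:orth}
Let $w\in\{l,p,c\}$, let $\g A$ have $\bar w$-limits of loose morphisms, and let $H:\g B\to\g C$ be $w$-doctrinal. Each commutative square of $\f F$-functors
\[
\xymatrix{\f A_\tau\ar[r]^{j}\ar[d]_{R} & \g A\ar[d]^{S}\ar@{.>}[dl]|{K}\\ \g B\ar[r]_{H} & \g C}
\]
in which $j$ is the inclusion has a unique diagonal filler $K$.
\end{Theorem}
\begin{proof}
\begin{enumerate}
\item For a $w$-reflection $(p\dashv r,\rho)$ in $\g A$, let $(Rp\dashv\tilde r,\tilde\rho)$ be the unique lifting of its image under $S$. By uniqueness this operation preserves composites of reflections, and $\tilde r=Rr$ if $r$ is tight. A filler must send $r$ to $\tilde r$, so we must put $KA=RA$ and $Kf=Rq_f.\tilde r_f$. Then $HKf=Sf$. If $f$ is tight then so is $r_f$, and $Kf=Rf$.

\item Let $(p\dashv r,\rho)$ be any $w$-reflection, let $q$ and $x$ be tight, and let $g$ be loose. We claim that
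\begin{equation}\label{eq:span}
qr=gx\quad\text{implies}\quad Rq.\tilde r=Kg.Rx .
\end{equation}
The tight cone $(xp,q\rho,q)$ over $g$ induces a tight $k$ into $Z_g$. Both $kr$ and $r_gx$ induce the cone $(x,1,gx)$, so they are equal. Both $k\rho$ and $\rho_gk$ give $1$ on composing with $p_g$ and $q\rho$ on composing with $q_g$, so they are equal too. Thus $(k,x)$ is a morphism of $w$-reflections, and so is its image under $S$. By $w$-Morph, $Rk.\tilde r=\tilde r_g.Rx$. Composing with $Rq_g$ proves the claim.

\item Given composable $f$ and $g$, put $h=gq_f$, so that $q_hr_h=gq_f$ and $q_hr_hr_f=gf$. Apply \eqref{eq:span} to the composite reflection $p_fp_h\dashv r_hr_f$ with $x=1$, and to $p_h\dashv r_h$ with $x=q_f$. We get
\[
K(gf)=Rq_h.\tilde r_h.\tilde r_f=Kg.Rq_f.\tilde r_f=Kg.Kf .
\]

\item Say that $\alpha:f\To g$ \emph{lifts} if $S\alpha$ is the image under $H$ of a 2-cell $Kf\To Kg$. By Part 3, whiskerings of 2-cells that lift also lift. Every 2-cell between tight morphisms lifts. So does the unit of any $w$-reflection, since \eqref{eq:span} with $q=1$ and $x=1$ gives $Kr=\tilde r$.

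Now any $\alpha:f\To g$ equals $\beta r_f$, where $\beta=\alpha p_f\circ\lambda_f:q_f\To h$ and $h=gp_f$. If $w=l$ then $\beta=\lambda_ht=q_h\rho_ht$ for some $t$, by (L1). If $w=p$ then $\beta=(\lambda_h^{-1}\circ\beta p_h)r_h$, and the 2-cell in brackets is between tight morphisms. In either case $\alpha$ lifts.

As $H$ is locally faithful the lifting is unique, and we must take it as $K\alpha$. For the same reason $K$ is 2-functorial and agrees with $R$ on 2-cells between tight morphisms.\qedhere
\end{enumerate}
\end{proof}

\end{document}
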